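\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\cCFL}{\mathcal{C\!F\!L}}
\newcommand{\cHFL}{\mathcal{H\!F\!L}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\gammas}{\boldsymbol{\gamma}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ovl}{\overline}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\stab}{\mathrm{stab}}
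\newcommand{\Spin}{\mathrm{Spin}^c}

\title{Link Floer homology and full twists: a short proof of stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alishahi, Gorsky and Liu proved that link Floer homology stabilizes when full twists are added to a link, and deduced that their colored knot Floer homology is finite-dimensional in each degree. We give a short proof of these results, based on doubling the basepoints of a Heegaard diagram and computing the Alexander grading by Stokes' theorem. As an application, we prove their conjecture that the connecting cobordism maps are isomorphisms in the stable range.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: infinite full twists}

Colored Khovanov homology can be obtained by cabling a knot and letting the number of full twists in the cable go to infinity \cite{Rozansky}. Alishahi, Gorsky and Liu \cite{AGL} carried this construction over to the full version of link Floer homology. Their first main result says that the limit is finite-dimensional in each degree, and it rests on a stabilization theorem. In this paper, we give a short proof of both statements.

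\subsection{The stabilization theorem}

Let $L=K_1\cup\dots\cup K_n$ be an oriented link in $S^3$, and let $D$ be an embedded disk which meets each $K_i$ once, positively. For $m\ge 0$, write $L_m$ for the result of adding $m$ positive full twists to the strands through $D$. We work over $\F=\Z/2\Z$. The link Floer homology $\cHFL(L_m)$ is a module over $\F[U_1,\dots,U_n,V_1,\dots,V_n]$, on which all products $U_iV_i$ act by the same operator $\UU$. A $(-1)$-framed $2$-handle along $\partial D$ induces a map $\phi_0:\cHFL(L_m)\to\cHFL(L_{m+1})$, see Section \ref{sec: cobordism}. Following \cite{AGL}, we set
\[
\HD_D(L)=\varinjlim\left[\cHFL(L_0)\xrightarrow{\phi_0}\cHFL(L_1)\xrightarrow{\phi_0}\cHFL(L_2)\to\cdots\right].
\]
When $L$ is the $(n,0)$-cable of a knot and $D$ is a meridional disk, this is the $n$-colored knot Floer homology.

\begin{theorem}[{\cite[Theorem 1.1]{AGL}}]
\label{thm: finite}
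The space $\HD_D(L)$ carries an Alexander $\Z^n$-grading and a Maslov $\Z$-grading, and it is finite-dimensional in each $\Z^n\oplus\Z$-degree.
\end{theorem}

The Alexander grading is normalized as follows. Put $\ell_i(L)=\sum_{j\ne i}\lk(K_i,K_j)$, $c_m=m(n-1)/2$ and $\one=(1,\dots,1)$. For $\ovl{\bs}$ in the lattice $\HH_L=\Z^n+\frac12(\ell_1(L),\dots,\ell_n(L))$, let
\[
\cHFL^{\stab}(L_m,\ovl{\bs})=\cHFL(L_m,\ovl{\bs}+c_m\one).
\]

\begin{theorem}[{\cite[Theorem 1.2]{AGL}}]
\label{thm: stable}
There is a constant $C$, depending only on $(L,D)$, such that whenever $\ovl{s}_i\ge C-m$ for all $i$ there is an isomorphism of Maslov graded $\F[\UU]$-modules
\[
\cHFL^{\stab}(L_m,\ovl{\bs})\cong\cHFL^{\stab}(L_{m+1},\ovl{\bs}).
\]
\end{theorem}

To prove this, we take a Heegaard surface containing $D$ and place a second basepoint $z_i'$ next to each $z_i=K_i\cap D$. We twist the $\beta$-curves $m$ times around all of these points, and once more around the $z_i'$ alone. The resulting diagram represents $L_m$ with the basepoints $z_i$, and $L_{m+1}$ with the basepoints $z_i'$. A single formula for the Alexander grading then shows that the two groups in Theorem \ref{thm: stable} are computed by the same chain complex.

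The extra twist is a surgery on a circle which links one copy of the link and is split from the other. This identifies $\phi_0$ with a blow-up map in the stable range, and proves \cite[Conjecture 1.3]{AGL}.

\begin{theorem}
\label{thm: phi}
If $\ovl{s}_i\ge C-m$ for all $i$, then
\[
\phi_0:\cHFL^{\stab}(L_m,\ovl{\bs})\to\cHFL^{\stab}(L_{m+1},\ovl{\bs})
\]
is an isomorphism. Hence the part of $\HD_D(L)$ in Alexander degree $\ovl{\bs}$ is isomorphic to $\cHFL^{\stab}(L_m,\ovl{\bs})$ for every such $m$.
\end{theorem}

Theorems \ref{thm: finite} and \ref{thm: stable} are proved in Section \ref{sec: twists}. They do not depend on Theorem \ref{thm: phi}, which is proved in Section \ref{sec: application}.

\subsection{Relation to other works}

\begin{itemize}
\item[(1)] We take two ideas from \cite[Section 3]{AGL}: that $L_m$ and $L_{m+1}$ can share a diagram up to moving the $z$-basepoints, and that the generators which notice the move have low Alexander grading. There the diagram has a special form, and the gradings are estimated by labeling intersection points and exhibiting domains. The absolute gradings are compared using Heegaard triples, a cobordism from a torus link, and a computation for torus links. Here the special diagram is replaced by doubled basepoints, and the three grading lemmas are replaced by equation \eqref{eq: main}. The absolute grading comes from the fact that twisting does not change the individual components. No chain map has to be checked, and no result of \cite{AGL} is used.

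\item[(2)] Stabilization under twisting was studied earlier by Hedden \cite{Hedden} for cable knots, and by Lambert-Cole \cite{LC} and Azarpendar \cite{Az1,Az2} for the hat version of knot Floer homology. Realizing full twists by Dehn twists around the $z$-basepoints appears in \cite{LC,Az1}. Equation \eqref{eq: main} is a de Rham version of the familiar description of the Alexander grading as a sum over the coordinates of a generator, by Fox calculus \cite{Rasmussen} or winding numbers \cite{MOS}.

\item[(3)] For cables of L-space knots, the conjecture on $\phi_0$ was verified in \cite{AGL}. Zhang \cite{Zhang} recently computed the colimit for cables of an arbitrary knot using bordered surgery modules, which gives Theorem \ref{thm: finite} for cables. We do not recover that formula. We are not aware of an earlier proof of Theorem \ref{thm: phi} for general links.
\end{itemize}

\section{Background}

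\subsection{Link Floer homology}

We refer to \cite{OSLinks,Zemke} for the definitions. A diagram $(\Sigma,\alphas,\betas,\w,\z)$ for a link $L\subset S^3$ has basepoints $w_i,z_i$ on the component $K_i$. It is \emph{admissible} if every nonzero periodic domain which vanishes at $\w$ has multiplicities of both signs. The complex $\cCFL(L)$ is freely generated over $\F[U_1,\dots,U_n,V_1,\dots,V_n]$ by the points $\x\in\mathbb{T}_\alpha\cap\mathbb{T}_\beta$, which we view as finite subsets of $\Sigma$. The variable $U_i$ lowers the Alexander grading $A_i$ by $1$ and the Maslov grading $\gr_\w$ by $2$. The variable $V_i$ raises $A_i$ by $1$ and preserves $\gr_\w$.

Setting all $V_i=1$ gives the complex $\CF^-(\alphas,\betas)$ of the $n$-pointed diagram $(\Sigma,\alphas,\betas,\w)$ for $S^3$. Neither its differential nor its Maslov grading involves $\z$. In a fixed Alexander degree $\bs$, the exponents of the $V_i$ are determined by $\x$ and the exponents of the $U_i$. So setting $V_i=1$ identifies $\cCFL(L,\bs)$ with the subcomplex
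\begin{equation}
\label{eq: subcomplex}
\fA(\betas,\z;\bs)=\bigoplus_{\x}\ \F[U_1,\dots,U_n]\cdot\prod_{i=1}^n U_i^{\max(A_i(\x)-s_i,\,0)}\,\x\ \subset\ \CF^-(\alphas,\betas),
\end{equation}
and turns the action of $U_iV_i$ into that of $U_i$.

We need three standard properties of the Alexander grading.

\begin{itemize}
\item[(A1)] Any two generators $\x,\y$ are connected by a domain $\varphi$, whose boundary runs from $\x$ to $\y$ along $\alphas$ and back along $\betas$. One has $A_i(\x)-A_i(\y)=n_{z_i}(\varphi)-n_{w_i}(\varphi)$, see \cite[Section 3]{OSLinks}.

\item[(A2)] Erasing $z_j$ for all $j\ne i$ leaves a diagram $(\Sigma,\alphas,\betas,\w,z_i)$ for the knot $K_i$ with $n-1$ free basepoints. The Alexander grading of $\x$ in this diagram is $A_i(\x)-\ell_i(L)/2$, see \cite[Sections 3 and 8]{OSLinks} and \cite[Section 3.7]{MO}. This grading is defined by the homotopy class of a vector field associated to $\x$. It is therefore unchanged by an isotopy of $\betas$ which avoids $\w\cup\{z_i\}$ and is stationary near $\x$.

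\item[(A3)] For each $i$, some generator has $A_i(\x)\le 0$. Indeed, $\widehat{\mathit{HFL}}(L)$ is nonzero and is symmetric under $\bs\mapsto-\bs$, see \cite[Section 1]{OSLinks}.
\end{itemize}

\subsection{Cobordism maps}
\label{sec: cobordism}

Attaching a $(-1)$-framed $2$-handle along $\partial D$ gives a cobordism $W$ from $S^3$ to $S^3$. It contains annuli $F_i$ joining the components of $L_m$ to those of $L_{m+1}$, each decorated by two vertical arcs. Zemke \cite{Zemke} assigns a map on $\cHFL$ to each $\Spin$ structure $\s$ on $W$. By \cite[Theorem 1.4]{Zemke2}, this map shifts $\gr_\w$ and $A_i$ by
\[
\frac{c_1(\s)^2-2\chi(W)-3\,\mathrm{sign}(W)}{4}\qquad\text{and}\qquad
\frac{\langle c_1(\s),[\widehat F_i]\rangle-\sum_j[\widehat F_j]\cdot[\widehat F_i]}{2},
\]
where $\widehat F_i$ is $F_i$ capped off by Seifert surfaces. Here $\chi(W)=1$, and all $\widehat F_i$ represent the same generator $e$ of $H_2(W)$, with $e\cdot e=-1$. The map $\phi_0$ corresponds to the structure $\s_0$ with $\langle c_1(\s_0),e\rangle=-1$. So, as in \cite{AGLsplit},
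\begin{equation}
\label{eq: degree}
\gr_\w(\phi_0)=0,\qquad A_i(\phi_0)=\frac{n-1}{2}=c_{m+1}-c_m.
\end{equation}

\section{Full twists and doubled basepoints}
\label{sec: twists}

\subsection{The Heegaard diagrams}
\label{sec: diagrams}

We ask very little of the initial diagram.

\begin{lemma}
\label{lem: diagram}
The link $L$ has a diagram $(\Sigma,\alphas,\betas,\w,\z)$ such that $D\subset\Sigma$, $L\cap D=\z$, and every $\alpha$-curve crosses every $\beta$-curve outside $D$.
\end{lemma}

\begin{proof}
Thicken $D$ on one side to a ball $B$ meeting $L$ in $n$ vertical arcs. The complementary ball is obtained from a neighborhood of the other $n$ arcs of $L$ by attaching $1$-handles and $2$-handles. Regard the $2$-handles as $1$-handles attached to $B$, and slide their feet off $D$. This splits $S^3$ along a surface $\Sigma\supset D$ into two handlebodies, each meeting $L$ in $n$ trivial arcs. All points of $L\cap D$ have the same sign, so we can name the handlebodies to make these points the $z$-basepoints. Choose any curves $\alphas,\betas$ for this splitting. None of them lies inside $D$, since $D$ contains no $w_i$. Finger moves in the connected surface $\Sigma\setminus(D\cup\w)$ now achieve the last condition.
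\end{proof}

Identify $D$, oriented as a part of $\Sigma$, with $\{|\zeta|\le2\}\subset\C$, so that $\z$ lies in the interior of $D_0=\{|\zeta|\le 1\}$. Let $\rho:\Sigma\to[0,1]$ be a smooth function which is supported in the interior of $D$, depends only on $|\zeta|$, and equals $1$ on $D_0$. Consider the Dehn twist
\[
\tau(\zeta)=\exp\left(2\pi\sqrt{-1}\,\epsilon\rho(\zeta)\right)\zeta,
\]
extended by the identity outside $D$. We choose $\epsilon=\pm1$ so that applying $\tau$ to $\betas$ performs $(-1)$-surgery on $\partial D$, that is, adds a positive full twist. This sign depends only on orientation conventions. Thus $(\Sigma,\alphas,\tau^m\betas,\w,\z)$ represents $L_m$.

Next, we double the basepoints. Choose disjoint small disks $\delta_i\subset D_0$ around the $z_i$ which miss $\alphas\cup\betas$, and a second interior point $z_i'$ in each $\delta_i$. Let $E$ be a disk in the interior of $D_0$ which misses $\z$ and contains $\z'=\{z_1',\dots,z_n'\}$ in its interior. Let $\sigma$ be the Dehn twist along $\partial E$ with the same handedness as $\tau$, supported in $E\setminus\z'$. Define
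\[
h_m=\tau^m\sigma,\qquad \betas_m=h_m(\betas).
\]
After a small generic perturbation, $\alphas$ is transverse to $\betas_m$ and $\tau^m\betas$ for all $m$.

\begin{lemma}
\label{lem: two links}
The diagram $(\Sigma,\alphas,\betas_m,\w,\z)$ represents $L_m$, and $(\Sigma,\alphas,\betas_m,\w,\z')$ represents $L_{m+1}$. Both are admissible.
\end{lemma}

\begin{proof}
The disk $E$ misses $\w\cup\z$, so $\sigma$ is isotopic to the identity relative to $\w\cup\z$. The annulus $D\setminus E$ misses $\w\cup\z'$, so $\sigma$ is isotopic to $\tau$ relative to $\w\cup\z'$. Since $(\Sigma,\alphas,\betas,\w,\z')$ also represents $(L,D)$, the first claim follows.

Let $P_j$ and $Q_j$ be the components of $\Sigma\setminus\alphas$ and $\Sigma\setminus\betas_m$ containing $w_j$. A nonzero periodic domain which vanishes at $\w$ has the form $\sum_j a_j(P_j-Q_j)$, with the $a_j$ not all equal. Every $\alpha$-curve crosses every curve of $\betas_m$, so each $P_j\cap Q_k$ is nonempty. The multiplicity there is $a_j-a_k$, so both signs occur.
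\end{proof}

\subsection{Stabilization}

The two diagrams of Lemma \ref{lem: two links} have the same generators, and we use the same almost complex structures for both. Let $A_i$ and $A_i'$ be their Alexander gradings, and put
\[
\ovl{A}_i=A_i-c_m,\qquad \ovl{A}{}'_i=A'_i-c_{m+1}.
\]
The following lemma is proved in the next subsection.

\begin{lemma}
\label{lem: gradings}
There is a constant $C$ such that for all $m\ge0$, all $i$, and every generator $\x$ of $\CF^-(\alphas,\betas_m)$:
\begin{itemize}
\item[(a)] if $\x\cap D_0=\emptyset$, then $\ovl{A}_i(\x)=\ovl{A}{}'_i(\x)$;
\item[(b)] if $\x\cap D_0\ne\emptyset$, then $\ovl{A}_i(\x)\le C-m$ and $\ovl{A}{}'_i(\x)\le C-m$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm: stable}]
Suppose that $\ovl{s}_i\ge C-m$ for all $i$. In both cases of Lemma \ref{lem: gradings} we have
\[
\max\left(\ovl{A}_i(\x)-\ovl{s}_i,0\right)=\max\left(\ovl{A}{}'_i(\x)-\ovl{s}_i,0\right).
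\]
By \eqref{eq: subcomplex}, this gives an equality of subcomplexes of $\CF^-(\alphas,\betas_m)$:
\begin{equation}
\label{eq: equal}
\fA(\betas_m,\z;\ovl{\bs}+c_m\one)=\fA(\betas_m,\z';\ovl{\bs}+c_{m+1}\one).
\end{equation}
The left side computes $\cHFL^{\stab}(L_m,\ovl{\bs})$, and the right side computes $\cHFL^{\stab}(L_{m+1},\ovl{\bs})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: finite}]
By \eqref{eq: degree}, the maps $\phi_0$ preserve $\ovl{\bs}$ and $\gr_\w$, so both gradings pass to the colimit. Fix a value of each. The corresponding part of $\cHFL(L_m)$ is finite-dimensional by \eqref{eq: subcomplex}. By Theorem \ref{thm: stable}, its dimension equals some fixed $N$ for all large $m$. Any finite set of vectors in the colimit comes from a single such term, so the colimit has dimension at most $N$ in this degree.
\end{proof}

\subsection{A formula for the Alexander gradings}

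\begin{proof}[Proof of Lemma \ref{lem: gradings}]
It is enough to find a constant for each $i$, so we fix $i$. Let $q$ stand for either $z_i$ or $z_i'$, and write $\ovl{A}_q$ for $\ovl{A}_i$ or $\ovl{A}{}'_i$ accordingly.

{\bf Step 1: a closed form.} Linking number with $K_i$ is represented by a closed $1$-form on $S^3\setminus K_i$. Up to sign, it restricts to a closed form $\theta_{z_i}$ on $\Sigma\setminus\{w_i,z_i\}$ with period $1$ around $z_i$ and $-1$ around $w_i$. After adding an exact form, we may assume that it equals $d(\arg\zeta)/2\pi$ on the annulus $D\setminus D_0$. Let $\theta_{z_i'}$ be its image under a diffeomorphism supported in $\delta_i$ which takes $z_i$ to $z_i'$.

The two forms agree along $\alphas$ and $\betas$. Their periods on these curves vanish, since the curves bound disks disjoint from $L$. So there are functions $f_\alpha$ on $\alphas$ and $f_\beta$ on $\betas$, independent of $q$ and $m$, with
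\[
\theta_q|_{\alphas}=df_\alpha,\qquad \theta_q|_{\betas}=df_\beta.
\]

{\bf Step 2: twisting.} The formula for $\tau$ gives $\tau^*\theta_q=\theta_q+\epsilon\,d\rho$. The closed form $\sigma^*\theta_q-\theta_q$ vanishes outside $D_0$, and in particular on the generator $\partial D$ of $H_1(D\setminus\{q\})$. Hence it equals $du_q$ for a function $u_q$ which vanishes outside $D_0$. Both $\tau$ and $\sigma$ preserve $\rho$, so
\[
h_m^*\theta_q=\theta_q+d(u_q+\epsilon m\rho).
\]
Therefore $(f_\beta+u_q)\circ h_m^{-1}+\epsilon m\rho$ is a primitive of $\theta_q$ along $\betas_m$. If $\varphi$ is a domain from $\x$ to $\y$, then (A1) and Stokes' theorem give
\[
\ovl{A}_q(\x)-\ovl{A}_q(\y)=n_q(\varphi)-n_{w_i}(\varphi)=\int_{\partial\varphi}\theta_q.
\]
Evaluating the integral with our primitives along $\alphas$ and $\betas_m$, we get
\begin{equation}
\label{eq: main}
\ovl{A}_q(\x)=\kappa+\sum_{p\in\x}\Big((f_\beta+u_q)(h_m^{-1}p)-f_\alpha(p)\Big)+\epsilon m\sum_{p\in\x}\rho(p),
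\end{equation}
where $\kappa$ does not depend on $\x$.

{\bf Step 3: $\kappa$ does not depend on $m$ or $q$.} By Lemma \ref{lem: diagram}, there is a generator $\x_0$ for $(\alphas,\betas)$ lying outside $D$. It is a generator for every $(\alphas,\betas_m)$. For $\x=\x_0$ the right side of \eqref{eq: main} is $\kappa+\sum_{p\in\x_0}(f_\beta(p)-f_\alpha(p))$, so it suffices to show that $\ovl{A}_q(\x_0)$ is independent of $m$ and $q$.

We have $\ell_i(L_k)=\ell_i(L)+2c_k$ for all $k$. So by (A2), the number $\ovl{A}_q(\x_0)-\ell_i(L)/2$ is the Alexander grading of $\x_0$ in the knot diagram $(\Sigma,\alphas,\betas_m,\w,q)$. A disk with one marked point has trivial mapping class group, so $h_m$ is isotopic to the identity by an isotopy which is supported in $D$ and fixes $q$. By (A2) again, the number is the Alexander grading of $\x_0$ in $(\Sigma,\alphas,\betas,\w,q)$. This diagram does not involve $m$, and the two choices of $q$ lie in the same region of it.

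{\bf Step 4: conclusion.} Now the only term of \eqref{eq: main} which depends on $q$ is $u_q(h_m^{-1}p)$. It vanishes for $p\notin D_0$, because $h_m$ preserves $D_0$. This proves (a).

The functions $f_\alpha$ and $f_\beta+u_q$ are bounded on the compact sets $\alphas$ and $\betas$, and the number of points in $\x$ is fixed. So there is a constant $C$, independent of $m$, $q$ and $\x$, such that
\[
\Big|\,\ovl{A}_q(\x)-\epsilon m\sum_{p\in\x}\rho(p)\Big|\le C.
\]
The sign $\epsilon$ is the same for all links, so we can read it off from one with $n\ge2$. If $\epsilon=1$, then every generator has $A_i(\x)\ge c_m-C$, which contradicts (A3) for large $m$. Hence $\epsilon=-1$. Since $\rho\ge0$ everywhere and $\rho=1$ on $D_0$, part (b) follows.
\end{proof}

\section{Application: the connecting maps}
\label{sec: application}

Recall from \cite{Zemke} that the map for a $2$-handle is computed from a Heegaard triple subordinate to a bouquet for the attaching circle. It counts holomorphic triangles $\psi$ with prescribed $\Spin$ structure $\s_\w(\psi)$. In this map, and in the maps for Heegaard moves, the basepoints $\z$ only record the exponents of the $V_i$. So in each Alexander degree these maps are the restrictions to the subcomplexes \eqref{eq: subcomplex} of maps on $\CF^-$ which do not involve $\z$.

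We will use the blow-up formula \cite[Theorem 3.7]{OS4}, and we recall why it holds for links.

\begin{lemma}
\label{lem: blowup}
Attach a $2$-handle along a $(-1)$-framed unknot which bounds a disk disjoint from a link. If $c_1(\s)$ evaluates to $\pm1$ on the exceptional sphere, then the map on $\cHFL$ for $\s$ is an isomorphism of degree zero.
\end{lemma}

\begin{proof}
The degree is zero by the grading formulas of Section \ref{sec: cobordism}, since now $[\widehat F_i]=0$. Take a diagram for the link, together with small translates of its $\beta$-curves. Its connected sum, next to $w_1$, with the genus one triple for $\ovl{\mathbb{CP}}{}^2$ is a subordinate triple. Modulo all $U_i$ and $V_i$, only triangles which miss the neck are counted, and the torus contains exactly one such triangle for $\s$. So the map reduces to the quasi-isomorphism induced by the small translation. By the graded Nakayama lemma, applied to its cone, the map itself is a quasi-isomorphism.
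\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: phi}]
We keep the notation of Section \ref{sec: diagrams}. Puncture $\Sigma$ at all $3n$ points of $\w\cup\z\cup\z'$. Then $(\Sigma,\alphas,\tau^m\betas)$ is a diagram for a balanced sutured manifold $Y\subset S^3$, and it is admissible as in Lemma \ref{lem: two links}. Since $\betas_m=\sigma(\tau^m\betas)$, the diagram $(\Sigma,\alphas,\betas_m)$ represents $(-1)$-surgery on the knot $\partial E\subset Y$.

Choose a triple $(\widetilde\Sigma,\widetilde\alphas,\widetilde\betas,\widetilde\gammas)$ subordinate to a bouquet for this framed knot in $Y$, see \cite{Juhasz2}. Any two diagrams of a balanced sutured manifold are related by Heegaard moves \cite{Juhasz1}. So we can pass from $(\alphas,\tau^m\betas)$ to $(\widetilde\alphas,\widetilde\betas)$, and from $(\widetilde\alphas,\widetilde\gammas)$ to $(\alphas,\betas_m)$, by moves which avoid all $3n$ points. As usual, winding makes all the diagrams admissible. This condition is the same for each choice of basepoints, because a periodic domain for any pair of curve systems here has equal multiplicities at $w_i$, $z_i$ and $z_i'$. Composing the maps for these moves with the triangle map for $\s_0$, we get a single chain map
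\[
\Psi:\CF^-(\alphas,\tau^m\betas)\to\CF^-(\alphas,\betas_m).
\]
If we forget either $\z'$ or $\z$, our triple becomes subordinate to a bouquet for $\partial E$ in the complement of $L_m$. This gives two descriptions of $\Psi$.

First, forget $\z'$. The link meets $\Sigma$ in $\w\cup\z$, so it misses $E$. By Lemma \ref{lem: blowup}, the map $\Psi$ restricts to a quasi-isomorphism
\begin{equation}
\label{eq: first}
\fA(\tau^m\betas,\z;\ovl{\bs}+c_m\one)\to\fA(\betas_m,\z;\ovl{\bs}+c_m\one).
\end{equation}

Next, forget $\z$. The link meets $\Sigma$ in $\w\cup\z'$, so $\partial E$ is isotopic to $\partial D$ in its complement. By \eqref{eq: degree}, the map $\Psi$ restricts to a map
\begin{equation}
\label{eq: second}
\fA(\tau^m\betas,\z';\ovl{\bs}+c_m\one)\to\fA(\betas_m,\z';\ovl{\bs}+c_{m+1}\one),
\end{equation}
which induces $\phi_0$ on homology, up to isomorphisms of the source and the target.

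The sources of \eqref{eq: first} and \eqref{eq: second} coincide, since $z_i$ and $z_i'$ lie in the same region of $(\Sigma,\alphas,\tau^m\betas)$. If $\ovl{s}_i\ge C-m$ for all $i$, the targets coincide by \eqref{eq: equal}. So \eqref{eq: first} and \eqref{eq: second} are the same map, and $\phi_0$ is an isomorphism in degree $\ovl{\bs}$. The inequalities persist when $m$ increases, which gives the statement about the colimit.
\end{proof}

\end{document}
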